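\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Non-liftable Calabi--Yau varieties]{Non-liftable Calabi--Yau varieties\\ of dimension $\log\log p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p\ge5$ and every $n\ge\log_2\log_2p+6$ we construct a
projective Calabi--Yau $n$-fold in characteristic $p$, with at worst terminal
hypersurface singularities, that lifts neither modulo $p^2$ nor to
characteristic zero. We obtain smooth examples whose dimension is logarithmic
in the order of $2$ modulo $p$. One of them has dimension $82$ and
characteristic $2^{136279841}-1$.
\end{abstract}

\maketitle

\section{Introduction}

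Calabi--Yau varieties in characteristic $p$ need not lift to characteristic
zero. The first examples were the threefolds of Hirokado \cite{Hirokado} and
Schr\"oer \cite{Schroeer} in characteristics $2$ and $3$. Van der Geer and
Katsura \cite[\S7]{GK} asked whether there is a function $f(n)$ such that every
smooth Calabi--Yau $n$-fold lifts once $p>f(n)$. The underlying problem is to
find out how large $p$ can be in comparison with $n$.

In dimension three, Schoen \cite{Schoen}, Cynk and van Straten \cite{CvS}, and
Cynk and Sch\"utt \cite{CS} found non-liftable algebraic spaces for finite
lists of primes. The list in \cite{CS} covers the primes below $100$ other than
$53$ and $83$, and its largest member is $521201$. A projective threefold in
characteristic $5$ appeared recently in \cite{BCCO}. The constructions known to
us that work for all large $p$ need a dimension that grows linearly with $p$.
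The Calabi--Yau varieties of Achinger and Zdanowicz \cite{AZ} have dimensions
$2p$ and $2p+1$; see also \cite{RS} for varieties with trivial canonical bundle.

We show that the characteristic can be doubly exponential in the dimension.
Throughout, $k$ is an algebraically closed field of characteristic $p\ge5$. A
\emph{Calabi--Yau variety} is a normal projective Gorenstein variety $X$ over
$k$ with $\omega_X\cong\OO_X$ and $H^i(X,\OO_X)=0$ for $0<i<\dim X$. We call
$X$ \emph{non-liftable} if it has no flat lifting to any Artin local ring with
residue field $k$ in which $p\ne0$. This excludes liftings to $W_2(k)$ as well
as formal liftings to characteristic zero, however ramified. Let
\[
s_1=2,\qquad s_{j+1}=s_1\cdots s_j+1
\]
be Sylvester's sequence $2,3,7,43,1807,\dots$

\begin{thm}\label{thm:all}
Let $n\ge8$ and $5\le p\le s_{n-4}$. Then there is a non-liftable Calabi--Yau
variety of dimension $n$ over $k$ which has at worst terminal hypersurface
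singularities and is smooth outside a set of dimension at most four. In
particular, such a variety exists for every $p\ge5$ and every
\[
n\ge\log_2\log_2p+6 .
\]
\end{thm}

Thus dimension $14$ suffices for all primes $5\le p<10^{100}$. Hypersurface
singularities lift locally, so the obstruction is a global one. It also occurs
on smooth varieties. Write $\nu(j)$ for the sum of the binary digits of $j$.

\begin{thm}\label{thm:smooth}
There is a smooth non-liftable Calabi--Yau variety of dimension $n$ over $k$ in
each of the following cases:
\begin{enumerate}
\item $n\ge2\lfloor\log_2(\kappa-1)\rfloor+2\nu(\kappa-1)+2$, where $\kappa$ is
the order of $2$ modulo $p$; this holds whenever $n\ge4\log_2\kappa+4$;
\item $p$ divides $s_j$ for some $j$ with $4\le j\le n-2$.
\end{enumerate}
\end{thm}

For a Mersenne prime $p=2^\kappa-1$ the dimension is again $O(\log\log p)$.
Table~\ref{tab} gives some values. For instance, if $f$ exists, then
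$f(24)>10^{156}$ and $f(82)>10^{41000000}$.

\begin{table}[ht]
\[
\def\arraystretch{1.3}
\begin{array}{|c|c|}
\hline
\multicolumn{2}{|c|}{\text{terminal}}\\\hline
n&\text{all }p\ge5\text{ up to}\\\hline
9&1807\\
10&3263443\\
11&10^{13}\\
12&10^{26}\\
14&10^{104}\\\hline
\end{array}
\qquad
\begin{array}{|c|c|}
\hline
\multicolumn{2}{|c|}{\text{smooth}}\\\hline
n&p\\\hline
6&7,\ 43\\
7&13,\ 139\\
8&3263443\\
24&2^{521}-1\\
82&2^{136279841}-1\\\hline
\end{array}
\]
\caption{Non-liftable Calabi--Yau $n$-folds in characteristic $p$}
\label{tab}
\end{table}

Our starting point is the non-trivial $\mathbb G_a$-torsor over an elliptic
curve. In characteristic zero it contains no complete curve, as Serre observed
\cite[Ch.~VI, \S3]{Hartshorne}. In characteristic $p$ it is classically known
to be covered by complete curves of degree $p$ over the base (cf.\ \cite{KU}).
We build a Calabi--Yau variety over a family of these torsors, with fibers that
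become singular along such a curve. As in \cite{CvS}, certain singular points
must then survive in any lifting. Taking a trace over them forces $p=0$. The
dimension stays small because the fibers are Calabi--Yau hypersurfaces with an
automorphism of very large order. These come from the work of Esser, Totaro and
Wang \cite{ETW} and Singh \cite{Singh} on Sylvester's sequence, and from a
variant adapted to the numbers $2^j-1$.

Section~\ref{s:lift} recalls what we need about liftings. The base variety and
the obstruction are the subject of Section~\ref{s:base}. We construct the
fibers in Section~\ref{s:simplex} and the total spaces in
Section~\ref{s:bundle}. The theorems are deduced in Section~\ref{s:proof},
which also says what is left open.

\section{Generalities on liftings}\label{s:lift}

Let $\Lambda$ be an Artin local ring with residue field $k$. Liftings are
always flat over $\Lambda$.

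\begin{thm}[{\cite[Thm.~3.1]{CvS}}]\label{thm:cvs}
Let $\psi:X\to Z$ be a morphism of $k$-schemes with $\psi_*\OO_X=\OO_Z$ and
$R^1\psi_*\OO_X=0$. For every lifting $\mathcal X$ of $X$ to $\Lambda$ there are
a lifting $\mathcal Z$ of $Z$ and a morphism $\mathcal X\to\mathcal Z$ lifting
$\psi$.
\end{thm}

We shall also use three standard facts about a lifting $\mathcal Z$ of a smooth
projective variety $Z$. If $H^1(\OO_Z)=H^2(\OO_Z)=0$, then every line bundle on
$Z$ lifts to $\mathcal Z$, uniquely up to isomorphism. If a line bundle lifts
and has vanishing $H^1$, then its sections lift. A smooth subvariety whose
normal bundle has vanishing $H^1$ lifts to a closed subscheme of $\mathcal Z$.

\section{A ruled variety over an elliptic fibration}\label{s:base}

\subsection{Construction}
Fix $l\ge2$, and let $\pi:R\to\PP^l$ be the Weierstrass fibration
\[
y^2=x^3+G_8x+G_{12},
\]
where $G_8,G_{12}$ are general forms of degrees $8,12$. A singularity of $R$
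with given $x$ over a given point of $\PP^l$ imposes $l+2$ independent
conditions on these forms. Hence $R$ is smooth. The singular fibers lie over a
hypersurface, and the cuspidal ones over a set of dimension $l-2$.

Write $M$ for any pull-back of $\OO_{\PP^l}(1)$, and put $L=2M$. We have
$R^1\pi_*\OO_R=\OO(-2)$ and $K_R=-(l-1)M$. The Leray spectral sequence gives
\begin{equation}\label{eq:coh}
H^i(R,\OO_R)=0\quad(i>0),\qquad
H^1(R,jM)=H^0(\PP^l,\OO(j-2))\quad(j\in\mathbb Z).
\end{equation}
So $H^1(R,L)$ is spanned by one class $e=(e_{ij})$, and $e$ is non-zero on
every fiber of $\pi$. Let $A\to R$ be the corresponding torsor under $L$. It has
local fiber coordinates $\zeta_i$, with values in $L$, such that
$\zeta_i-\zeta_j=e_{ij}$.

Adding a section at infinity yields a $\PP^1$-bundle
\[
V=A\cup D\longrightarrow R .
\]
Let $\delta$ be the canonical section of $\OO_V(D)$. The normal bundle of $D$ is
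$-L$, and the relative tangent bundle is $2D+L$. Thus $V$ is smooth and
projective of dimension $l+2$, with
\begin{equation}\label{eq:KV}
-K_V=2D+(l+1)M,\qquad H^i(V,\OO_V)=0\quad(i>0).
\end{equation}

By \eqref{eq:coh}, the image of $e$ under Frobenius equals $he$ for a form $h$
of degree $2p-2$. This is the Hasse invariant. It vanishes exactly where the
fiber is supersingular or cuspidal. Write $e_{ij}^p-he_{ij}=\beta_j-\beta_i$.
Then the expressions
\[
\gamma=\zeta_i^p-h\zeta_i+\beta_i
\]
glue to a section of $pL$ on $A$, with a pole of order $p$ at every point of $D$.

\subsection{Divisors on $V$}
Let $c\ge1$ and $N>2cp$. For forms $a_j$ of degree $N-2pj$ on $\PP^l$ put
\begin{equation}\label{eq:F}
F=\delta^{cp}\sum_{j=0}^ca_j\gamma^j\ \in\ H^0(V,cpD+NM).
\end{equation}

\begin{lem}\label{lem:bertini}
For general $a_j$, the divisor $F=0$ is smooth and meets $D$ transversally.
\end{lem}

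\begin{proof}
Let $\theta:Z\to Z'$ be a morphism of smooth varieties, and consider a linear
system on $Z'$ which generates all $1$-jets. Its general member is smooth, and
so is the pull-back wherever $\theta$ is smooth. At a point where $d\theta$ has
rank $j$, a singularity of the pull-back imposes $j+1$ linear conditions. So the
general pull-back is smooth provided that
\[
\dim\{\operatorname{rk}d\theta\le j\}\le j\qquad\text{for all }j<\dim Z'.
\]

This condition holds for $\pi$. Indeed, the rank of $d\pi$ drops only at the
singular points of the fibers, where it equals $l-1$, and these points form a set
of dimension $l-1$. On $D\cong R$ the section $F$ restricts to $a_c$, a form of
positive degree. This proves the lemma along $D$.

On $A$ we take $\theta=(\pi,\gamma)$, with values in the total space of
$\OO_{\PP^l}(2p)$. Where $h\ne0$ we have
$\operatorname{rk}d\theta=\operatorname{rk}d\pi+1$. On a smooth supersingular
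fiber $E$ of $\pi$, the forms $d\beta_i$ glue to a regular $1$-form. If it were
zero, the $\beta_i$ would be $p$-th powers on $E$, and $e|_E$ would be a
coboundary. Hence it has no zeros, and $\theta$ is smooth over $E$.

The rank of $d\theta$ is therefore less than $l+1$ only over singular points of
fibers and over cuspidal fibers. Both loci have dimension $l$ in $A$. The rank is
never less than $l-1$, and it equals $l-1$ only over the cusps, a locus of
dimension $l-1$ in $A$.
\end{proof}

\subsection{The obstruction}
Fix once and for all a point $t\in\PP^l$ such that $E=R_t$ is smooth and
$h(t)\ne0$. A subscript $t$ denotes the fiber over $t$. We trivialize $\OO(1)$
at $t$, so that $\gamma$ becomes a function on the surface $A_t$.

\begin{prop}\label{prop:obs}
Let $\psi:X\to V$ be a proper morphism with $\psi_*\OO_X=\OO_V$ and
$R^1\psi_*\OO_X=0$. Suppose that an open subset of $X_t$, along which $X$ is
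flat over $\PP^l$, is isomorphic over $A_t$ to a hypersurface
\[
\{\varphi+P(\gamma)=0\}\subset U\times A_t ,
\]
where $\varphi$ is a function on a smooth variety $U$ and $P$ is a polynomial.
Suppose that $\varphi$ has an isolated critical point $w_0$ whose Milnor number
$\mu$ is prime to $p$, and that $\varphi(w_0)+P$ has a simple root. Then $X$ is
non-liftable.
\end{prop}

\begin{proof}
Let $\mathcal X$ be a lifting of $X$ to $\Lambda$. We must show that $p=0$ in
$\Lambda$.

Two applications of Theorem~\ref{thm:cvs} give liftings
$\mathcal X\to\mathcal V\to\mathcal R$. By \eqref{eq:coh}, the bundle $M$ lifts
to a bundle $\mathcal M$ on $\mathcal R$, and its sections lift too. So $\pi$
lifts to a flat morphism $\mathcal R\to\PP^l_\Lambda$. Since $H^1(R,-L)=0$, the
divisor $D$ lifts to a section of the $\PP^1$-bundle $\mathcal V\to\mathcal R$.
Its complement $\mathcal A$ is a torsor under a line bundle lifting $L$. By
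uniqueness of liftings, that line bundle is $2\mathcal M$.

Lift $t$ to a $\Lambda$-point, and let $\mathcal E\subset\mathcal R$ be the fiber
over it. The bundle $2\mathcal M$ is trivial on $\mathcal E$, so
$\mathcal A_t\to\mathcal E$ is a $\mathbb G_a$-torsor. Its class $\tilde e$
reduces to $e|_E\ne0$. Hence $\tilde e$ generates the free $\Lambda$-module
$H^1(\mathcal E,\OO)\cong\Lambda$. The differentials of the fiber coordinates
glue to a section $d\zeta$ of $\Omega_{\mathcal A_t/\mathcal E}$.

Let $\gamma_0$ be the given simple root, and put
\[
\Gamma=\{w_0\}\times\{\gamma=\gamma_0\}\subset X_t .
\]
This curve is finite \'etale of degree $p$ over $E$. The derivative of
$P(\gamma)$ with respect to $\zeta$ is $-h(t)P'(\gamma)$, a unit near $\Gamma$.
Thus $X_t\to U\times E$ is \'etale near $\Gamma$, and in $\Omega_{X_t/E}$ we have
\[
d\varphi=h(t)P'(\gamma)\,d\zeta .
\]
Near $\Gamma$, the zero scheme $C$ of $d\zeta$ is therefore the preimage of the
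critical scheme of $\varphi$ at $w_0$. It is finite and flat of degree $\mu p$
over $E$.

Near $\Gamma$, the scheme $\mathcal X_t$ is flat over $\Lambda$, hence smooth over
$\mathcal E$. Let $\mathcal C$ be the part supported on $\Gamma$ of the zero scheme
of $d\zeta\in\Omega_{\mathcal X_t/\mathcal E}$. It is cut out by as many equations
as the relative dimension, and it reduces to $C$. These equations form a regular
sequence on each fiber over $\mathcal E$. So $\mathcal C\to\mathcal E$ is finite
and flat of degree $\mu p$.

This morphism factors through $\mathcal A_t$, so $\tilde e$ pulls back to zero on
$\mathcal C$. The composition of pull-back and trace
\[
H^1(\mathcal E,\OO)\longrightarrow H^1(\mathcal C,\OO)\longrightarrow
H^1(\mathcal E,\OO)
\]
is multiplication by $\mu p$. Hence $\mu p\,\tilde e=0$, and $p=0$ in $\Lambda$.
\end{proof}

\section{Admissible simplices}\label{s:simplex}

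Let $\Delta\subset\mathbb R^r$ be a lattice simplex with vertices
$v_0,\dots,v_r$, and let $d_0,\dots,d_r$ be positive integers. We call $\Delta$
\emph{admissible of type} $(d_0,\dots,d_r)$ if
\begin{itemize}
\item there are integral affine functions $u_0,\dots,u_r$ with $u_i(v_i)=d_i$ and
$u_i(v_j)=0$ for $j\ne i$;
\item there is a lattice point $o$ with $u_i(o)=1$ for all $i$;
\item $\Delta$ has a regular unimodular triangulation.
\end{itemize}
Then $\sum u_i/d_i=1$, and so $\sum1/d_i=1$. A point is admissible of type $(1)$.
The vertices may be renumbered freely.

\subsection{Two operations}
Suppose that a lattice polytope $Q$ has a regular unimodular triangulation, and
let $u\ge0$ be an integral affine function on $Q$. Then the chimney
$\{(x,\alpha):x\in Q,\ 0\le\alpha\le u(x)\}$ has such a triangulation as well
\cite[Thm.~2.8]{HPPS}. We combine chimneys with pyramids. For the simplices
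attached to Sylvester's sequence, the existence of these triangulations is due to
Singh \cite{Singh}.

\begin{lem}\label{lem:ops}
The type of an admissible simplex remains such a type if an entry $m$ is
replaced by
\begin{enumerate}
\item two entries $2m$, or
\item one entry $m+a$ and $a$ entries $m(m+a)$, for any $a\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Say $m=d_0$. For (1) take the chimney $0\le\alpha\le2u_0$. The function $u_0$ is
replaced by $\alpha$ and $2u_0-\alpha$, and the point $o$ by $(o,1)$.

For (2) add coordinates $\alpha_1,\dots,\alpha_a$, and replace $u_0$ by
\[
y=u_0-\alpha_1-\dots-\alpha_a,\qquad u'_j=y+(m+a)\alpha_j\quad(1\le j\le a).
\]
Together with $u_1,\dots,u_r$, these functions cut out the simplex $\Delta'$ with
vertices
\[
(v_i,0)\quad(i\ge1),\qquad(v_0,m\varepsilon_j)\quad(1\le j\le a),\qquad
w=(v_0,-1,\dots,-1),
\]
where the $\varepsilon_j$ are the unit vectors. We have $y(w)=m+a$ and
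$u'_j(v_0,m\varepsilon_j)=m(m+a)$. All the functions equal $1$ at $(o,0)$.

The simplex $Q=\{x\in\Delta,\ \alpha_j\ge0,\ y\ge0\}$ is an iterated chimney over
$\Delta$, so it has a regular unimodular triangulation. Moreover $\Delta'$ is the
convex hull of $Q$ and $w$. The facets of $Q$ visible from $w$ are those with
$\alpha_j=0$, and $w$ is at lattice distance one from each. Coning them to $w$
extends the triangulation unimodularly. It stays regular, as one sees by giving
$w$ a sufficiently large height.
\end{proof}

\begin{lem}\label{lem:types}
\begin{enumerate}
\item For $r\ge1$ there is an admissible simplex of type
$(s_1\cdots s_r,s_1,\dots,s_r)$ whose facet opposite to $v_0$ is unimodular.
\item For $j\ge1$ there is an admissible simplex of dimension
$2\lfloor\log_2j\rfloor+2\nu(j)-1$ with $d_0=2^{j+1}-2$, such that every odd prime
dividing an entry of the type divides $2^i-1$ for some $1\le i\le j$.
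\end{enumerate}
\end{lem}

\begin{proof}
For (1), start from a point and apply Lemma~\ref{lem:ops}(2) with $a=1$
repeatedly, each time to the new entry $m(m+1)$. The facet opposite to the
corresponding vertex is a pyramid of height one, with apex $w$, over the previous
such facet.

For (2), start from the entry $1=2^1-1$. Lemma~\ref{lem:ops}(2) with $a=2$
replaces $2^i-1$ by $2^i+1$ and two entries $2^{2i}-1$. Lemma~\ref{lem:ops}(1),
followed by Lemma~\ref{lem:ops}(2) with $a=1$, leads from $2^i-1$ to $2^{i+1}-1$.
Each of these moves raises the dimension by two. Following the binary expansion
of $j$, we reach $2^j-1$ after $\lfloor\log_2j\rfloor$ moves of the first kind and
$\nu(j)-1$ moves of the second. Then apply Lemma~\ref{lem:ops}(1) once more. The
assertion about prime factors is preserved at each step.
\end{proof}

\subsection{The toric variety}\label{ss:toric}
Let $\Delta$ be admissible, with all $d_i$ prime to $p$. Put $m=d_0$ and take $o$
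as the origin. The cones over the triangulated boundary of $\Delta$ define a toric
variety $W$ of dimension $r$ over $k$. It is smooth because every facet is at
distance one from $o$, and projective because the triangulation is regular.

An integral affine function $u\ge0$ on $\Delta$ with $u(o)=1$ gives a monomial
section of $-K_W$. It vanishes to order $u(v)$ along the divisor belonging to a
boundary lattice point $v$. Let $\chi_i$ be the section given by $u_i$, and $\chi$
the one given by the constant function $1$. Put
\[
g=\chi_1+\dots+\chi_r,\qquad U=\{\chi_0\ne0\}\subset W,\qquad
\varphi_a=\frac{g+a\chi}{\chi_0}\in\OO(U)\quad(a\in k).
\]

\begin{lem}\label{lem:toric}
\begin{enumerate}
\item On each torus orbit contained in $\{\chi_0=0\}$, the section $g$ cuts out a
smooth divisor, possibly empty.
\item The function $\varphi_0$ has no critical value other than $0$.
\item For $a\ne0$, the function $\varphi_a$ has a non-degenerate critical point.
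\end{enumerate}
\end{lem}

\begin{proof}
The matrix $(u_i(v_j))$ is invertible modulo $p$. Hence the $u_i$ form a basis of
the affine functions modulo $p$.

(1) An orbit corresponds to a simplex in $\partial\Delta$. Let $I$ be the set of
those $i$ for which $u_i$ vanishes on this simplex. Then $I\ne\emptyset$ and
$0\notin I$. On the orbit, $g=\sum_{i\in I}\chi_i$ is a sum of nowhere vanishing
monomials whose exponents are affinely independent modulo $p$. Such a sum has no
singular zero.

(2) The function $\varphi_0$ is homogeneous of weight $-m$ under the one-parameter
subgroup $v_0$, and $p\nmid m$.

(3) Let $z_i=\chi_i/\chi$ be the character with exponent $\lambda_i=u_i-1$. We have
$\sum_{i=0}^r\lambda_i/d_i=0$, and $\lambda_1,\dots,\lambda_r$ are independent
modulo $p$. Choose a point $w_0$ of the torus with $z_i(w_0)=-a/d_i$ for $i\ge1$.
Then $\varphi_a(w_0)z_0(w_0)=a/d_0$, and therefore
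\[
z_0\bigl(\varphi_a-\varphi_a(w_0)\bigr)
=a-a\sum_{i=0}^r\frac1{d_i}\,\frac{z_i}{z_i(w_0)} .
\]
The right-hand side vanishes at $w_0$ together with its differential. Its Hessian
there is $-a\sum\lambda_i^2/d_i$. The $\lambda_i$ identify the Lie algebra of the
torus with the orthogonal complement of $(1,\dots,1)\in k^{r+1}$ for the
non-degenerate form $\sum\xi_i^2/d_i$. This vector has norm $1$, so the Hessian is
non-degenerate.
\end{proof}

\section{Hypersurfaces in toric bundles}\label{s:bundle}

Keep the notation of \ref{ss:toric}, and assume $r\ge3$. A line bundle $T$ on $V$
and the one-parameter subgroup $v_0$ determine a locally trivial bundle
$q:Y\to V$ with fiber $W$. Its total space is smooth and projective. We choose the
sign of the twist so that the monomial given by $u$ becomes a section of
$-K_{Y/V}-(u(v_0)-1)T$. Explicitly,
\begin{equation}\label{eq:weights}
g\in H^0(-K_{Y/V}+T),\quad\chi\in H^0(-K_{Y/V}),\quad
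\chi_0\in H^0(-K_{Y/V}-(m-1)T).
\end{equation}

Let $X$ be any member of $|-K_Y|$, with projection $\psi:X\to V$. Then
\begin{equation}\label{eq:CY}
\begin{gathered}
\dim X=l+r+1,\qquad\omega_X\cong\OO_X,\qquad
H^i(X,\OO_X)=0\quad(0<i<\dim X),\\
\psi_*\OO_X=\OO_V,\qquad R^1\psi_*\OO_X=0 .
\end{gathered}
\end{equation}
This follows from adjunction and the sequence $0\to\omega_Y\to\OO_Y\to\OO_X\to0$.
Here one uses $Rq_*\OO_Y=\OO_V$, \eqref{eq:KV}, Serre duality on $Y$, and the
vanishing of $R^iq_*\omega_Y$ for $i<r$. In particular $X$ is connected, so it is
a Calabi--Yau variety as soon as it is normal.

\subsection{Smooth examples}

\begin{prop}\label{prop:smooth}
Suppose that there is an admissible simplex of dimension $r\ge3$ with all $d_i$
prime to $p$ and $d_0\equiv-1\pmod p$. Then there are smooth non-liftable
Calabi--Yau varieties over $k$ of every dimension $n\ge r+3$.
\end{prop}

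\begin{proof}
Take $l=n-r-1\ge2$ and $T=-K_V-D$. Put $cp=m+1$ and $N=m(l+1)$. Then $N>2cp$,
since $m\ge4$. Let $F$ be a section \eqref{eq:F} satisfying the conclusion of
Lemma~\ref{lem:bertini}, and let $a$ be a form of degree $l+1$ on $\PP^l$. By
\eqref{eq:KV} and \eqref{eq:weights}, the equation
\begin{equation}\label{eq:X0}
\delta\,(g+\delta a\chi)+F\chi_0=0
\end{equation}
defines a divisor $X_0\in|-K_Y|$. Put $Z=\{\delta=g=\chi_0=0\}$.

\emph{Local form along $Z$.}
Near a point of $Z$, consider $\delta$, $g+\delta a\chi$, the equations of the
toric boundary divisors through the point, and $F$ if it vanishes there. By
Lemmas~\ref{lem:bertini} and~\ref{lem:toric}(1), they form part of a system of
\'etale coordinates on $Y$. Write $\operatorname{div}\chi_0=B_1+\dots+B_J$ with
prime divisors $B_j$, repeated according to multiplicity. Then \eqref{eq:X0}
becomes
\begin{equation}\label{eq:local}
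uv=z_1\cdots z_Jz_{J+1}.
\end{equation}
Here $u=\delta$, and $v$ is a unit multiple of $g+\delta a\chi$. For $j\le J$, the
function $z_j$ is an equation of $B_j$, and $z_{J+1}$ is an equation of
$\{F=0\}$. Each $z_j$ is either $1$ or a coordinate other than $u,v$.

\emph{Smoothness outside $Z$.}
Where $\chi_0=0$, restrict \eqref{eq:X0} to the bundle of torus orbits through the
given point. It becomes $\delta g$, which has no singular zero outside $Z$ by
Lemma~\ref{lem:toric}(1). Where $\chi_0\ne0$ and $\delta=0$, restrict to
$q^{-1}(D)$ and use that $F|_D$ has no singular zero.

There remains the open set $\delta\chi_0\ne0$. For $a=0$ the equation there is
locally $\varphi_0+F=0$. This is smooth by Lemmas~\ref{lem:toric}(2)
and~\ref{lem:bertini}. Now let $(F,a)$ vary. The form \eqref{eq:local} holds in
families, and all its singular points have $u=0$. So singular points with
$\delta\chi_0\ne0$ cannot specialize to $Z$, and they form a closed subset of the
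total family. By properness, this subset misses the general member. We choose
$(F,a)$ general, so that $X_0\setminus Z$ is smooth.

\emph{Resolution.}
Let $\rho:X\to X_0$ be the blow-up of the product of the ideal sheaves
\[
\bigl(\OO_Y(-q^*D)+\OO_Y(-B_1-\dots-B_j)\bigr)\cdot\OO_{X_0},\qquad1\le j\le J.
\]
By \eqref{eq:X0} they are invertible outside $Z$. In the coordinates
\eqref{eq:local} they are the ideals $(u,z_1\cdots z_j)$. There the blow-up is
covered by the charts
\[
u'v'=z_j,\qquad u=u'z_1\cdots z_{j-1},\qquad v=v'z_{j+1}\cdots z_{J+1}
\qquad(1\le j\le J+1).
\]
These charts are smooth. The wedge product of $du/u$ with the differentials of the
coordinates other than $u,v$ generates the dualizing sheaf of \eqref{eq:local}.
It also generates that of each chart, since $du/u$ may be replaced by $du'/u'$.
Thus $\rho$ is a projective crepant resolution. \'Etale locally it is a proper
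birational toric morphism of normal toric varieties, so $R\rho_*\OO_X=\OO_{X_0}$.
Hence $X$ is a smooth Calabi--Yau variety satisfying \eqref{eq:CY}.

\emph{Non-liftability.}
The open subset $\delta\chi_0\ne0$ of $X_t$ is the hypersurface
$\varphi_{a(t)}+P(\gamma)=0$ in $U\times A_t$, where
$P(\gamma)=\sum a_j(t)\gamma^j$. It has the expected dimension, so $X$ is flat over
$\PP^l$ along it. As $a(t)\ne0$, Lemma~\ref{lem:toric}(3) provides a critical point
$w_0$ with Milnor number $1$. The polynomial $\varphi_{a(t)}(w_0)+P$ has simple
roots for general $F$. So Proposition~\ref{prop:obs} applies.
\end{proof}

\subsection{Terminal examples}
The congruence in Proposition~\ref{prop:smooth} can be dropped at the price of
mild singularities.

\begin{prop}\label{prop:term}
Let $r\ge3$, and suppose that $p<s_r$ and $p\nmid s_1\cdots s_r$. Then there is a
non-liftable Calabi--Yau variety of dimension $r+4$ over $k$, with at worst
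terminal hypersurface singularities, whose singular locus has dimension at most
four.
\end{prop}

\begin{proof}
Use the simplex of Lemma~\ref{lem:types}(1), so that $m=s_1\cdots s_r$. The facet
opposite to $v_0$ is unimodular. Therefore
\[
U=\A^r,\qquad\varphi_0=x_1^{s_1}+\dots+x_r^{s_r}.
\]
Write $2m=b+cp$ with $1\le b\le p-1$; then $c\ge1$. Take $l=3$, $T=-K_V$ and
$N=4m>2cp$, and let $F$ be a general section \eqref{eq:F}. Then $\delta^bF$ is a
section of $-mK_V$. By \eqref{eq:weights}, the equation
\[
g+\delta^bF\chi_0=0
\]
defines a divisor $X\in|-K_Y|$ of dimension $r+4$.

By Lemma~\ref{lem:toric}(1), $X$ is smooth along $\chi_0=0$. Elsewhere its equation
is locally $\sum x_i^{s_i}+\delta^bF=0$. So its singular locus lies in the fourfold
$\{x=0,\ \delta=0\}\cong D$. Hence $X$ is normal, and it is a Calabi--Yau variety.

The Milnor number of $\varphi_0$ at the origin is $\prod(s_i-1)$. It is prime to
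$p$, because $s_i-1=s_1\cdots s_{i-1}$. The polynomial $\sum a_j(t)\gamma^j$ has
simple roots, and flatness holds as before. By Proposition~\ref{prop:obs}, $X$ is
non-liftable.

It remains to prove that $X$ is terminal. By Lemma~\ref{lem:bertini}, and since
$p\nmid b$, a singular point of $X$ has an \'etale neighborhood in common with
$S\times\A^3$, where
\[
S=\{x_1^{s_1}+\dots+x_r^{s_r}+u^bv=0\}\subset\A^{r+2}.
\]
The exponent vectors of this polynomial are linearly independent modulo $p$, so it
is Newton non-degenerate. A smooth fan refining the normal fan of its Newton
polyhedron thus gives an embedded resolution of $S$, with strict transform
transversal to the toric boundary. Each exceptional divisor over $S$ comes from a
primitive vector $\alpha=(\alpha_1,\dots,\alpha_r,\alpha_u,\alpha_v)$ of
non-negative integers with coordinate sum $|\alpha|\ge2$. Its discrepancy is
\[
|\alpha|-1-w,\qquad w=\min(s_1\alpha_1,\dots,s_r\alpha_r,\ b\alpha_u+\alpha_v).
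\]
This is positive if $w=0$. Let $w\ge1$. We have $b<s_r-1$ and
$\sum_{i<r}1/s_i=1-1/(s_r-1)$. Consequently
\[
\alpha_1+\dots+\alpha_{r-1}+\alpha_u+\alpha_v\ \ge\
w\Bigl(1-\frac1{s_r-1}+\frac1b\Bigr)\ >\ w .
\]
Since also $\alpha_r\ge1$, we get $|\alpha|\ge w+2$. So all discrepancies are
positive.
\end{proof}

\section{Proof of Theorems~\ref{thm:all} and~\ref{thm:smooth}}\label{s:proof}

We begin with Theorem~\ref{thm:smooth}. In case (1) we have $\kappa\ge3$, because
$p\ge5$. Apply Lemma~\ref{lem:types}(2) with $j=\kappa-1$. The resulting simplex
has dimension
\[
r=2\lfloor\log_2(\kappa-1)\rfloor+2\nu(\kappa-1)-1\ge3
\]
and $d_0=2^\kappa-2\equiv-1\pmod p$. No entry of its type is divisible by $p$, by
the minimality of $\kappa$. Proposition~\ref{prop:smooth} gives the claim. The
simpler bound follows from $\nu(j)\le\lfloor\log_2j\rfloor+1$.

In case (2), apply Lemma~\ref{lem:types}(1) with $r=j-1$. Then
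$d_0=s_j-1\equiv-1\pmod p$, and the other entries divide $d_0$. Again
Proposition~\ref{prop:smooth} applies.

For Theorem~\ref{thm:all}, put $r=n-4$. If $p\nmid s_1\cdots s_r$, then $p<s_r$, and
we use Proposition~\ref{prop:term}. Otherwise $p$ divides $s_j$ for some
$3\le j\le r$, and there is even a smooth example. It is given by
Theorem~\ref{thm:smooth}(2) if $j\ge4$, and by Theorem~\ref{thm:smooth}(1) if
$p=s_3=7$. Finally, $s_{j+1}-1>(s_j-1)^2$ implies $s_j>2^{2^{j-2}}$ for $j\ge2$.
So for $p\ge5$, the inequality $n\ge\log_2\log_2p+6$ implies $n\ge8$ and
$p<s_{n-4}$. \qed

\begin{rem}
The Hodge--de Rham spectral sequence does not degenerate at $E_1$ for the varieties
of Theorem~\ref{thm:smooth}, although $p$ may be far larger than $n$. This follows
by a standard argument. Let $X'$ be the Frobenius twist of $X$. By
\cite[\S3]{DI}, the differential $H^{n-2}(X',\Omega^1)\to H^n(X',\OO)$ of the
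conjugate spectral sequence is, up to sign, the cup product with the obstruction
to lifting $X'$ to $W_2(k)$. Since the canonical bundle is trivial, Serre duality
shows that this differential is non-zero. So the total dimension of de Rham
cohomology is smaller than the sum of the Hodge numbers.
\end{rem}

\begin{rem}
Our results do not decide whether $f(n)$ exists, since each dimension receives
only finitely many primes. Theorem~\ref{thm:all} shows that a bound valid for
terminal Calabi--Yau varieties has to grow at least doubly exponentially. For
smooth varieties, Theorem~\ref{thm:smooth} gives the explicit values in
Table~\ref{tab}, but for an arbitrary prime it guarantees only dimension
$O(\log p)$. It would give doubly exponential growth along a sequence of
dimensions if, for example, there are infinitely many Mersenne primes. We do not
know whether smooth examples of dimension $O(\log\log p)$ exist for every $p$.
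\end{rem}

\end{document}
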